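# N-ality and Quark Confinement in SU(N) Lattice Yang-Mills Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an area law for the Wilson loop in an arbitrary representation of $SU(N)$ lattice Yang-Mills theory in $d\ge3$ dimensions. For inverse 't Hooft coupling $\beta<1/[8(d-1)]$, a source of $N$-ality $k$ has string tension at least $\gamma\min(k,N-k)$, where $\gamma>0$ depends on neither $N$ nor the representation. A reverse bound of the same form holds for the antisymmetric representations. It follows that $\sigma_k/\sigma_1$ is asymptotic to $\min(k,N-k)$ as $\beta\to0$, uniformly in $N$ and $k$. Thus neither Casimir scaling nor the sine law holds at strong coupling with the Wilson action. We also determine $\sigma_k$ up to $o(1)$ for fixed $k$, uniformly in $N$, and show that $k$-strings are bound when $(k-1)/N$ exceeds a constant times $\beta$. The proofs use a maximum principle on $SL(N,\mathbf C)$, reflection positivity and the Pieri rule.

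## 1. Introduction

Since the work of Wilson [1], quark confinement has been understood as the decay of a large loop average with the enclosed area. A static source may belong to any representation of $SU(N)$. Gluons can change the representation, but not its $N$-ality $k$, the number of boxes in the Young diagram modulo $N$. One therefore expects a family of string tensions $\sigma_k$. The two best known proposals are Casimir scaling [2] and the sine law [3]:

$$\frac{\sigma_k}{\sigma_1}=\frac{k(N-k)}{N-1},\qquad \frac{\sigma_k}{\sigma_1}=\frac{\sin(\pi k/N)}{\sin(\pi/N)} .$$

Their behavior at large $N$ has been much debated [4, 5].

Kondo and Taira [6] used coherent states to write the Wilson loop in terms of its highest weight. For the fundamental quark, they reduced the four-dimensional area law to a problem in a two-dimensional sigma model. The reduction assumes a separation into perturbative and topological sectors, and the sigma model is treated in the dilute instanton gas or at leading order in $1/N$.

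Proofs of the area law in four dimensions are available on the lattice at strong coupling. We write the action as $N\beta\sum_p{\rm Re\,Tr}\,U_p$, so that $\beta=2/(g^2N)$.

- The expansion of Osterwalder and Seiler [7] requires $\beta$ of order $N^{-2}$ or less, as noted in Ref. [8].
- Cao, Nissim and Sheffield [9] reached $\beta$ of order $1/N$ for the fundamental $U(N)$ loop.
- In Ref. [10] the same authors combined the dynamical method of Shen, Zhu and Zhu [11] with the slab reduction of Durhuus and Fröhlich [12]. They obtained the area law for the fundamental loop when $\beta<1/[8(d-1)]$, with a rate that decreases with $N$.
- Lemoine [13] proved an area law at $N=\infty$ for the heat-kernel action.

None of these results determines how $\sigma_k$ depends on $k$ at a coupling independent of $N$. The purpose of this article is to do so, throughout the range of Ref. [10].

Let $W_\Lambda(R,T)$ be the normalized $R\times T$ Wilson loop in the representation of highest weight $\Lambda$, in any infinite-volume limit of periodic lattices. Let $W_k$ and $\sigma_k$ be the loop and the string tension for the antisymmetric representation of rank $k$. Charge conjugation gives $\sigma_k=\sigma_{N-k}$. Throughout, $d\ge3$, $N\ge2$, and

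$$\beta_*=\frac1{8(d-1)},\qquad \beta_0=\frac1{34(d-1)},\qquad \sigma_k^{(0)}=k\log\frac2\beta+\sum_{j=0}^{k-1}\log\Big(1-\frac jN\Big).$$

**Theorem 1.** *For $0<\beta<\beta_*$ there is $\gamma=\gamma(d,\beta)>0$ such that, for all $N,R,T$ and every $\Lambda$ of $N$-ality $k\in\{0,\dots,N-1\}$,*

$$0\le W_\Lambda(R,T)\le \exp[-\gamma\min(k,N-k)\,RT].\tag{1.1}$$

*For $\beta<\beta_0$ one may take $\gamma=\log(\beta_0/\beta)$.*

**Theorem 2.** *For $0<\beta<\beta_*$ and $1\le k\le N/2$,*

$$W_k(R,T)\ge(\beta/3)^{kRT},\qquad \sigma_k\le\sigma_k^{(0)}+\tfrac13(4e\beta)^{N-k+1}.\tag{1.2}$$

**Theorem 3.** *For each $k\ge1$ there are $C_k,a_k>0$, depending only on $k$ and $d$, with $a_1=1$, such that for all $N>2k$ and $0<\beta<\beta_0$,*

$$\sigma_k\ge\sigma_k^{(0)}-C_k\beta^{a_k}.\tag{1.3}$$

The quantity $\sigma_k^{(0)}$ is the familiar leading term of the character expansion when $k<N/2$ (see Ref. [14]). What is new is the control of the full string tension, uniformly in $N$, and in Theorems 1 and 2 also in $k$.

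The article is arranged as follows. Section 2 collects the preliminaries. In §3 we derive a bound on expectation values at complex coupling. Theorems 1, 2 and 3 are proved in §§4, 5 and 6. The consequences for the $k$-string spectrum are drawn in §7, and §8 concludes. A regularity statement is proved in Appendix A.

## 2. Wilson loop and highest-weight state

### 2.1 String tension

Let $G=SU(N)$. On the torus $(\mathbf Z/L\mathbf Z)^d$, with $L\ge4$ even, we use the probability measure proportional to

$$\exp\Big(N\beta\sum_p{\rm Re\,Tr}\,U_p\Big)\prod_e dU_e .$$

For fixed $N$ and $\beta$ we take any subsequential limit $L\to\infty$. No constant below depends on this choice. For an $R\times T$ rectangle $C$ we put $W_\Lambda(R,T)=\langle\chi_\Lambda(U_C)\rangle/\dim\Lambda$.

The Wilson action is reflection positive in planes through sites and in planes between sites [7]. Cutting the rectangle by such a plane gives, for any representation, the standard inequalities [15]

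$$W_\Lambda(R,T)\ge0,\qquad W_\Lambda(R,T)^2\le W_\Lambda(R,T-1)\,W_\Lambda(R,T+1),$$

where $W_\Lambda(R,0)=1$. The same holds with $R$ and $T$ exchanged. Hence $W_\Lambda^{1/RT}$ is nondecreasing in both variables. The string tension $\sigma_\Lambda=-\lim(RT)^{-1}\log W_\Lambda$ therefore exists in $[0,\infty]$, and

$$W_\Lambda(1,1)^{RT}\le W_\Lambda(R,T)\le e^{-\sigma_\Lambda RT}.\tag{2.1}$$

### 2.2 A tube in the complexified group

Every $g\in SL(N,\mathbf C)$ can be written as $v\,e^{h}v'$, with $v,v'\in G$ and $h={\rm diag}(h_i)$ real and traceless. For $r>0$ and $0<\theta\le1$, let

$$\mathcal C=\Big\{h:\ \max_i|h_i|\le r,\ \ \frac1N\sum_ih_i^2\le\theta^2r^2\Big\},\qquad K=G\,e^{\mathcal C}\,G .$$

The tube $K$ is compact and closed under inversion. Its interior is connected and contains $G$.

By Horn's inequalities [16], the logarithms of the singular values of a product are majorized by the sum of the ordered logarithms for the factors. Consider a product of elements of $G$ and at most $q$ elements of $K$. Its polar form $Ue^P$ then satisfies

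$$\|P\|\le qr,\qquad |P|_2\le q\theta r,\tag{2.2}$$

where $|M|_2^2=N^{-1}{\rm Tr}\,M^\dagger M$.

Order the $h_i$ decreasingly. In the representation $\pi_\Lambda$, the norm of $\pi_\Lambda(g)$ is attained on the coherent state $\pi_\Lambda(v')^{-1}|\Lambda\rangle$ and equals $e^{\Lambda\cdot h}$. If $|\Lambda|$ is the number of boxes, this gives

$$\|\pi_\Lambda(g)\|\le e^{r|\Lambda|}\qquad(g\in K).\tag{2.3}$$

## 3. Maximum principle on the complexified group

### 3.1 A class of actions

Let $g_x\in G$, $x\in X$, be finitely many variables, and let

$$S=\frac N2\sum_p\big({\rm Tr}\,V_p+{\rm Tr}\,V_p^{-1}\big).$$

Each $V_p$ is a product of fixed elements of $G$ and at most $q$ other factors. Each of these other factors is a variable $g_x^{\pm1}$ or a fixed element of $K$. No variable occurs twice in one $V_p$, and each variable occurs in at most $m$ of the $V_p$. Define

$$Z(z)=\int e^{zS}dg,\qquad \langle f\rangle_z=Z(z)^{-1}\int fe^{zS}dg .$$

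Put $E(z)=|{\rm Re}\,z|\sinh qr+\theta^{-1}|{\rm Im}\,z|\cosh qr$, and let $\mathcal D$ be the open rhombus

$$\mathcal D=\{z\in\mathbf C:\ 2m(1+\theta)E(z)<\tanh r\}.\tag{3.1}$$

It depends on neither $N$ nor $X$. Let $\mathcal A$ be the space of continuous functions on $K^X$ that are holomorphic in its interior, with the supremum norm.

**Proposition.** *If $z\in\mathcal D$, then $Z(z)\ne0$, and $|\langle f\rangle_z|\le\|f\|$ for all $f\in\mathcal A$.*

Let $X_a$ be a basis of $su(N)$ with $-{\rm Tr}\,X_aX_b=\delta_{ab}$. Let $\nabla_{x,a}$ be the derivative along $e^{tX_a}g_x$. The proof uses the operator

$$\mathcal L_z=\Delta+zJ,\qquad \Delta=\sum_{x,a}\nabla_{x,a}^2,\qquad J=\sum_{x,a}(\nabla_{x,a}S)\nabla_{x,a}.$$

Integration by parts gives $\int(\mathcal L_zu)\,e^{zS}dg=0$.

This is the generator of complex Langevin dynamics [17]. The idea that such dynamics reproduces a complex weight when it stays in a strip is known [18], as is the restoring effect of the Haar measure in reduced models. We need a version that is uniform in $N$, and we prove it without a stochastic process.

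### 3.2 The restoring force

**Lemma.** *Let $z\in\mathcal D$, and let $u$ be holomorphic on $SL(N,\mathbf C)^X$. If ${\rm Re}\,u$ attains its maximum over $K^X$ at $g$, then ${\rm Re}\,\mathcal L_zu(g)\le0$.*

*Proof.* We treat each $x$ separately, with the other variables fixed. By a cyclic permutation, and an inversion if necessary, we may assume that each $V_p$ containing $g_x$ begins with $g_x$. We have $\sum_aX_a{\rm Tr}(X_aM)=-M_0$, where the subscript denotes the traceless part. Hence the first-order term is the derivative along $e^{sY}g_x$, with

$$Y=\frac{Nz}2\sum_{p\ni x}(V_p^{-1}-V_p)_0 .$$

Left and right translations by $G$ preserve $\Delta$ and conjugate $Y$ by a unitary matrix. We may thus assume $g_x=e^h$. We may also assume that the Hermitian part of $Y$ is diagonal within each block of equal $h_i$. For real traceless diagonal $B$, define the linear functional

$$\xi(B)=\frac d{ds}\,{\rm Re}\,u(e^{h+sB})\Big|_{s=0}.$$

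*First-order term.* The point $e^h$ maximizes ${\rm Re}\,u$ on the orbit $Ge^hG$, so derivatives of ${\rm Re}\,u$ tangent to this orbit vanish. The anti-Hermitian part of $Y$ gives a tangent direction. So does every entry $(i,j)$ with $h_i\ne h_j$. The real part of the first-order term is therefore $\xi(y)$, where $y_i={\rm Re}\,Y_{ii}$.

*Second-order term.* The Casimir element is invariant under complex conjugation by $e^{h/2}$. The second-order term therefore equals

$$\sum_a\frac{d^2}{dt^2}u(e^{h/2}e^{tX_a}e^{h/2})\Big|_{t=0}.$$

For diagonal $X_a$ the curve lies in the orbit, so its contribution has nonpositive real part.

For $i<j$, let $X'$ be $E_{ij}-E_{ji}$ or $i(E_{ij}+E_{ji})$, and put $\alpha=h_i-h_j$. Define

$$\sinh\frac{\alpha(t)}2=\frac{\sinh(\alpha/2)}{\cos t},\qquad h(t)=h+\frac{\alpha(t)-\alpha}2(E_{ii}-E_{jj}).$$

Up to the factor $e^{(h_i+h_j)/2}$, the $(i,j)$ block of $e^{h(t)/2}e^{tX'}e^{h(t)/2}$ has determinant one. Its squared Hilbert-Schmidt norm is

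$$2\cosh\alpha(t)\cos^2t+2\sin^2t=2\cosh\alpha .$$

This curve thus has constant singular values and lies in the orbit. Since $h'(0)=0$ and $h''(0)=\tanh(\alpha/2)(E_{ii}-E_{jj})$, maximality gives

$${\rm Re}\,\frac{d^2}{dt^2}u(e^{h/2}e^{tX'}e^{h/2})\Big|_{t=0}\le-\tanh(\alpha/2)\;\xi(E_{ii}-E_{jj}).$$

The corresponding basis elements are $X'/\sqrt2$, two for each pair. After summation, the contribution of $x$ to ${\rm Re}\,\mathcal L_zu$ is at most

$$\xi(y-\tau),\qquad \tau_i=\sum_j\tanh\frac{h_i-h_j}2 .\tag{3.2}$$

It remains to show that $y-\tau$ points into $\mathcal C$ at $h$.

*Size of $y$.* Write $V_p=Ue^P$. The Hermitian part of $z(V_p^{-1}-V_p)/2$ equals that of

$$M=(i\,{\rm Im}\,z\,\cosh P-{\rm Re}\,z\,\sinh P)\,U^{-1}.$$

By (2.2), $\|M\|\le E$ and $N^{-1}|{\rm Tr}\,M|\le|M|_2\le\theta E$. Consequently (3.1) gives

$$|y_i|\le Nm(1+\theta)E<\frac N2\tanh r,\qquad |y|_2\le Nm\theta E<\frac{N\theta}2\tanh r .\tag{3.3}$$

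*Size of $\tau$.* On $[0,2r]$ we have $\tanh(s/2)\ge(s/2r)\tanh r$. Recall also that $\sum_jh_j=0$.

- If $h_i=r$, then $\tau_i\ge(N/2)\tanh r>y_i$.
- If $h_i=-r$, then likewise $\tau_i<y_i$.
- If $|h|_2=\theta r$, then

$$\frac1N\sum_ih_i\tau_i=\frac1{2N}\sum_{i,j}(h_i-h_j)\tanh\frac{h_i-h_j}2\ \ge\ \frac{N\theta^2r}2\tanh r\ >\ \frac1N\sum_ih_iy_i .$$

Every saturated constraint is thus strictly improved in the direction $y-\tau$. Hence $h+s(y-\tau)\in\mathcal C$ for small $s>0$, and maximality gives $\xi(y-\tau)\le0$. ∎

### 3.3 Proof of the Proposition

First let $f$ be a polynomial in the matrix entries. Let $\Pi$ be the projection onto constants in $L^2(G^X)$. The operator $J(\Delta-\Pi)^{-1}$ is compact, so $\mathcal L_z-\Pi$ is invertible for $z$ outside a discrete set. For such $z\in\mathcal D$ we can solve

$$f=\mathcal L_zu+c$$

with a constant $c$. Integration gives $\int fe^{zS}dg=cZ(z)$. By Appendix A, $u$ extends holomorphically to $SL(N,\mathbf C)^X$, and the equation extends with it.

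Choose a phase such that $e^{i\varphi}c=|c|$, and apply the Lemma to $-e^{i\varphi}u$. At the maximum point $g$ we obtain $|c|\le{\rm Re}\,e^{i\varphi}f(g)\le\|f\|$. Therefore

$$\Big|\int fe^{zS}dg\Big|\le|Z(z)|\,\|f\| .$$

By continuity this holds on all of $\mathcal D$. If $Z(z)$ vanished, $e^{zS}$ would be orthogonal to all polynomials, which is impossible.

Finally, polynomials are dense in $\mathcal A$. Indeed, convolution with a polynomial approximate identity on $G^X$ converges uniformly on $K^X$. The convolution is a polynomial on $G^X$, and hence on $K^X$ by the identity theorem. ∎

## 4. Area law of the Wilson loop (I): arbitrary N-ality

We prove Theorem 1. Put $\hat k=\min(k,N-k)$ and $\zeta=e^{2\pi i/N}$. Take $L>2\max(R,T)$, and place the time-like sides of $C$ at the spatial points $0$ and $Re_1$.

Following Ref. [12], we condition on all space-like links. The time-like links then form a $(d-1)$-dimensional sigma model in each time slab. Their joint action has the form of §3.1, with $q=2$ and $m=2(d-1)$.

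Since $\beta<\beta_*$, we can choose $r$ and $\theta$ so small that

$$4(d-1)(1+\theta)\,\beta\sinh2r<\tanh r .$$

Then $\beta\in\mathcal D$. Let $\phi$ map $\mathcal D$ conformally onto the unit disc, with $\phi(0)=0$. Set $\gamma=-\log|\phi(\beta)|>0$, which depends only on $d$ and $\beta$.

Let $F=\chi_\Lambda(U_C)/\dim\Lambda$. By the Proposition and (2.3), the function $\Phi(z)=\langle F\rangle_z$ is holomorphic on $\mathcal D$ and satisfies $|\Phi|\le e^{2r|\Lambda|T}$.

We claim that $\Phi$ vanishes at $z=0$ to order at least $\hat kRT$. Expand $e^{zS}$ in monomials in the ${\rm Tr}\,V_p^{\pm1}$. Fix one of the $T$ slabs spanned by $C$, and an integer $0\le i<R$. In this slab, multiply by $\zeta$ all time-like links over the set

$$B_i=\{x:\ |x_1|\le i\}.$$

This preserves the Haar measure and multiplies $F$ by $\zeta^{\pm k}$. It multiplies a monomial by $\zeta^j$, where $|j|$ is at most the number of its factors on plaquettes of this slab that join $B_i$ to its complement.

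The integral of $F$ times the monomial thus vanishes unless there are at least $\hat k$ such factors. These $RT$ sets of plaquettes are disjoint, which proves the claim.

We now apply the Schwarz lemma. (The use of analyticity to convert an order of vanishing into decay goes back to Ref. [19].) It gives

$$|\Phi(\beta)|\le\exp\big(2r|\Lambda|T-\gamma\hat kRT\big).\tag{4.1}$$

Average over the space-like links and let $L\to\infty$. It follows that $\sigma_\Lambda\ge\gamma\hat k$, and then (2.1) gives (1.1) with no perimeter term.

For the explicit constant, take $r=1/2$ and $\theta=1$. Then $\mathcal D$ contains the open disc of radius

$$\frac{\tanh(1/2)}{8(d-1)\sqrt{\cosh2}}>\frac{0.0297}{d-1}>\beta_0 .\tag{4.2}$$

The Schwarz lemma on $|z|<\beta_0$ gives $\gamma=\log(\beta_0/\beta)$. ∎

## 5. Area law of the Wilson loop (II): the reverse bound

We prove Theorem 2. By (2.1) it suffices to bound $W_k(1,1)$ from below. We work on the torus. Let $V$ be the holonomy of one plaquette, and put $b=N\beta/2$.

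### 5.1 A probability distribution on Young diagrams

Define $\mathcal F(f)=\langle f(V)\,e^{-b{\rm Tr}V}\rangle$ for class functions $f$. We first show that $\mathcal F(\chi)\ge0$ for every character $\chi$.

Reflect the torus in a plane that bisects the plaquette. Gauge to unity the links that cross this plane or the opposite one. Each crossing plaquette then has holonomy $UU'^{-1}$, where $U$ and $U'$ are mirror images.

Any character of $UU'^{-1}$ is a positive semidefinite kernel. The same is true of products of such kernels, and of their exponentials with positive coefficients. The chosen plaquette now has weight $\chi(V)e^{b{\rm Tr}V^{-1}}$, which is of this kind, as are the weights of all other crossing plaquettes. The remaining weight is a real function of one half times the same function of the other half. The integral is therefore nonnegative.

For a Young diagram $\kappa$, let $\ell(\kappa)$ be its number of rows and $f^\kappa$ its number of standard tableaux. Put $s_\kappa=b^{|\kappa|}f^\kappa/|\kappa|!$. We use two standard identities [20]:

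$$e^{b{\rm Tr}V}=\sum_{\ell(\kappa)\le N}s_\kappa\,\chi_\kappa(V),\qquad \frac{b^j}{j!}\,s_\kappa=\sum_{\nu\succ_j\kappa}s_\nu .\tag{5.1}$$

Here $\nu\succ_j\kappa$ means that $\nu$ is obtained from $\kappa$ by adding $j$ boxes in distinct rows. The second identity is the Pieri rule, with no restriction on the number of rows.

Since $\mathcal F(e^{b{\rm Tr}V})=1$, the numbers

$$\mathbf P(\kappa)=s_\kappa\,\mathcal F(\chi_\kappa),\qquad\ell(\kappa)\le N,$$

form a probability distribution.

### 5.2 Two applications of the Pieri rule

Let $e_j$ be the character of the antisymmetric representation of rank $j$. The product $e_k(V^{-1})\chi_\nu(V)$ is a sum of characters, and it includes all $\chi_\kappa$ with $\nu\succ_k\kappa$. We discard the other terms and keep only those with $\ell(\kappa)\le N-k$. For these, every $\nu\succ_k\kappa$ has at most $N$ rows. Thus (5.1) gives

$$\langle e_k(V^{-1})\rangle=\sum_{\ell(\nu)\le N}s_\nu\,\mathcal F\big(e_k(V^{-1})\chi_\nu\big)\ \ge\ \frac{b^k}{k!}\,\mathbf P(\ell\le N-k).\tag{5.2}$$

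Now put $n=N-k+1$. If $\ell(\kappa)\ge n$, remove one box from each of the last $n$ rows of $\kappa$. This gives a diagram $\nu$ with $\kappa\succ_n\nu$, and (5.1) shows that $s_\nu\ge s_\kappa\,n!/b^n$. Hence

$$\binom Nn\ \ge\ \langle e_n(V)\rangle=\sum_{\ell(\kappa)\le N}\mathcal F(\chi_\kappa)\sum_{\nu:\,\kappa\succ_n\nu}s_\nu\ \ge\ \frac{n!}{b^n}\,\mathbf P(\ell\ge n).\tag{5.3}$$

Since $k\le N/2$, we have $N\le2n-2$. Thus $\binom Nn\le4^{n-1}$ and $b^n/n!\le(e\beta)^n$. Also $\beta<1/16$, so

$$\mathbf P(\ell\ge n)\le\delta:=\tfrac14(4e\beta)^n\le\tfrac14 .$$

Dividing (5.2) by $\binom Nk$, we obtain

$$W_k(1,1)\ge\frac{b^k(1-\delta)}{N(N-1)\cdots(N-k+1)}=e^{-\sigma_k^{(0)}}(1-\delta).$$

We have $-\log(1-\delta)\le4\delta/3$ and $1-\delta\ge2/3$. Both statements in (1.2) now follow from (2.1). ∎

## 6. String tension at fixed N-ality

We prove Theorem 3. Here $N>2k$, $\beta<\beta_0$, $r=1/2$ and $\theta=1$. Constants $C$ depend only on $k$ and $d$.

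### 6.1 Transfer operators

Fix the space-like links and consider one slab, with time-like links $g_x$. The spatial links in direction 1 inside $B_R$ form disjoint paths. A substitution $g_x\to v_xg_xv_x'$ with $v_x,v_x'\in G$ therefore brings each plaquette over these links to the form ${\rm Tr}\,g_xg_y^{-1}$.

These links identify the layers $\partial_i=\{|x_1|=i\}$, $1\le i\le R$, with one another. Let $\mathcal A_k$ be the subspace of $\mathcal A$, for one layer, on which $f(\zeta g)=\zeta^kf(g)$.

For $1\le i<R$ and $f\in\mathcal A_k$, regard $f$ as a function on $\partial_i$. Define $P_i(z)f(g')$ as its expectation over the variables in $B_i$ at coupling $z$, with the variables on $\partial_{i+1}$ fixed at $g'\in K^{\partial_{i+1}}$. By the Proposition and (4.2), $P_i(z)$ is holomorphic for $|z|<\beta_0$. It maps $\mathcal A_k$ to itself with norm at most one.

Multiply all variables in $B_i$ by $\zeta$, as in §4. Since $N>2k$, all terms of order less than $k$ vanish. At order $k$, only products of $k$ boundary factors ${\rm Tr}\,g_y^{-1}g_y'$ survive. The Schwarz lemma gives

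$$P_i(z)=z^k\big(P+Q_i(z)\big),\qquad \|P\|\le\beta_0^{-k},\qquad\|Q_i(z)\|\le2\beta_0^{-k-1}|z|,\tag{6.1}$$

where

$$Pf(g')=\frac{(N/2)^k}{k!}\int f(g)\Big(\sum_y{\rm Tr}\,g_y^{-1}g'_y\Big)^kdg .$$

The operator $P$ depends neither on $i$ nor on the space-like links.

### 6.2 Spectrum of the leading operator

The operator $P$ is a convolution by a class function, so it is diagonal in the Peter-Weyl decomposition. By (5.1) and the hook-content formula [20], its nonzero eigenvalues are

$$2^{-k}\prod_y\ \prod_{(i,j)\in\nu_y}\frac N{N+j-i},\qquad\sum_y|\nu_y|=k .$$

Here $(\nu_y)$ runs over families of Young diagrams. Different families give inequivalent representations, because $k<N$.

The largest eigenvalue comes from a single column. It equals

$$\mu=\beta^{-k}e^{-\sigma_k^{(0)}}\in[2^{-k},1].$$

The number of distinct eigenvalues, including zero, is at most $D+1$, where $D$ depends only on $k$. Call them $x_0,x_1,\dots$. Newton's interpolation formula gives

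$$P^n=\sum_{j}c_{n,j}\prod_{l<j}(P-x_l),\qquad j\le D .$$

The coefficients are divided differences of $x^n$ on $[0,\mu]$, so $|c_{n,j}|\le\binom nj\mu^{n-j}$. Therefore

$$\|P^n\|\le C(1+n)^D\mu^n .\tag{6.2}$$

For $k=1$ the operator $2P$ is a projection, and (6.2) holds with $D=0$.

Put $\epsilon=\beta^{1/(D+1)}$, and introduce the norm

$$\|f\|_\epsilon=\sup_{n\ge0}\,(\mu e^\epsilon)^{-n}\|P^nf\| .$$

By (6.2), $\|f\|\le\|f\|_\epsilon\le C\epsilon^{-D}\|f\|$. In this norm $P$ is bounded by $\mu e^\epsilon$. Hence (6.1) gives

$$\|P_i(\beta)\|_\epsilon\le\beta^k\big(\mu e^\epsilon+C\epsilon^{-D}\beta\big)\le e^{-\sigma_k^{(0)}+C'\epsilon}.\tag{6.3}$$

### 6.3 Return to the Wilson loop

Let $f$ be a matrix element of $g_0$ in the antisymmetric representation of rank $k$. Its conditional expectation given the variables outside $B_0$ is some $f_1\in\mathcal A_k$. The Proposition and (2.3) give $\|f_1\|\le e^{k/2}$. Its conditional expectation given the variables outside $B_{R-1}$ is

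$$P_{R-1}(\beta)\cdots P_1(\beta)f_1 .$$

By (6.3), the expectation of $f$ times a matrix element of $g_{Re_1}^{-1}$ is therefore at most

$$C\epsilon^{-D}\exp\big[-(\sigma_k^{(0)}-C'\epsilon)(R-1)\big]$$

in modulus, uniformly in the space-like links.

Expand the Wilson loop in matrix elements. There are at most $\binom Nk^{2T+2}$ terms. Given the space-like links, each term factorizes over the $T$ slabs. All prefactors grow at most exponentially in $T$ and are independent of $R$, so they do not affect the string tension. We conclude that $\sigma_k\ge\sigma_k^{(0)}-C'\beta^{1/(D+1)}$. ∎

## 7. Remarks

### 7.1 Casimir scaling and the sine law

For $\beta<\beta_*$ and $k\le N/2$, Theorems 1 and 2 give

$$\gamma\,k\le\sigma_k\le k\log(3/\beta).$$

Both proposals of §1 are therefore correct up to factors independent of $N$ and $k$.

For $\beta<\beta_0$, both $\sigma_k/k$ and $\sigma_1$ lie between $\log(\beta_0/\beta)$ and $\log(3/\beta)$. Hence

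$$\Big|\frac{\sigma_k}{k\sigma_1}-1\Big|\le\frac{\log[102(d-1)]}{\log(\beta_0/\beta)} .\tag{7.1}$$

At $k=\lfloor N/2\rfloor$ with $N\ge4$, each proposal predicts $\sigma_k/(k\sigma_1)\le0.81$. Thus there is a threshold, depending only on $d$, below which both fail for every $N\ge4$. This concerns the Wilson action. The heat-kernel action has a different strong-coupling spectrum [5].

### 7.2 Binding of $k$-strings

Combine Theorem 2 with the case $k=1$ of Theorem 3. For $2\le k\le N/2$ and $\beta<\beta_0$,

$$k\sigma_1-\sigma_k\ \ge\ -\sum_{j=0}^{k-1}\log\Big(1-\frac jN\Big)-Ck\beta\ \ge\ \frac{k(k-1)}{2N}-Ck\beta ,\tag{7.2}$$

where $C$ depends only on $d$. The $k$-string is thus stable against separation into $k$ fundamental strings when $k-1>2C\beta N$. At fixed $k/N$ and sufficiently small $\beta$, its binding energy per unit length is of order $N$.

### 7.3 Non-planar loops

For $\beta<\beta_*/2$ we may take all links as variables in §3, with $q=4$. Let $C$ be any loop on the torus. Let $A_k(C)$ be the minimum of $\sum_p|n_p|$ over integer 2-chains with $\partial n\equiv kC \pmod N$.

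Multiplying individual links by $\zeta$ shows that the loop average vanishes to order $A_k(C)$ at $z=0$. The argument of §4 then gives

$$|\langle\chi_\Lambda(U_C)\rangle|\le\dim\Lambda\,\exp\big(r|\Lambda||C|-\gamma'A_k(C)\big),$$

where $r$ and $\gamma'>0$ depend only on $d$ and $\beta$.

## 8. Conclusion and discussion

We have proved that every source of nonzero $N$-ality is confined in $SU(N)$ lattice Yang-Mills theory for $\beta<1/[8(d-1)]$, including in four dimensions. The $k$-string tension is proportional to $\min(k,N-k)$, up to constants independent of $N$. As in Ref. [6], the argument passes through the highest-weight state and a sigma model of lower dimension. Here the reduction is an exact conditioning. The highest weight enters only the perimeter term of (4.1), while the area term is controlled by the center.

Three limitations should be stated.

1. The results concern a lattice at strong coupling. They do not establish the continuum area law argued for in Ref. [6].
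2. When $k$ grows with $N$, our bounds on $\sigma_k/k$ agree in the leading logarithm but differ by an additive constant.
3. For fixed $k$ and $N\gg1/\beta$, the error in (7.2) exceeds the main term. The $1/N$ question of Refs. [4, 5] is therefore not settled in that regime.

## Appendix A. Holomorphic extension of the solution

Suppose that $u$ lies in the Sobolev space $H^2(G^X)$ and that $\mathcal L_zu$ is a polynomial. Constants in this appendix may depend on $N$, $X$, $z$ and $S$.

Let $\Pi_n$ be the spectral projection of $\sqrt{-\Delta}$ onto $[n,n+1)$. On the Peter-Weyl component of highest weight $\lambda$, the value of $\sqrt{-\Delta}$ differs from the Euclidean length of $\lambda$ by a bounded amount.

Each $\nabla_{x,a}$ commutes with $\Delta$ and has norm at most $n+1$ on the range of $\Pi_n$. Multiplication by the polynomial $\nabla_{x,a}S$ shifts highest weights by a bounded amount. Hence there is an integer $w\ge1$ such that, for all large $n$,

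$$n^2\|\Pi_nu\|_{L^2}\le Cn\sum_{|n'-n|\le w}\|\Pi_{n'}u\|_{L^2}.$$

The sequence $M_n=\sup_{n'\ge n}\|\Pi_{n'}u\|_{L^2}$ therefore satisfies $M_n\le(C'/n)M_{n-w}$. It decays faster than any exponential.

The number and the dimensions of the representations occurring in $\Pi_n$ grow polynomially in $n$. By §2.2, their norms grow at most exponentially in $n$ on any compact subset of $SL(N,\mathbf C)^X$. The series $\sum_n\Pi_nu$ thus converges uniformly on every such subset, and it defines the required extension. ∎

## References

1. K. G. Wilson, Phys. Rev. D **10** (1974), 2445.
2. J. Ambjørn, P. Olesen and C. Peterson, Nucl. Phys. B **240** (1984), 189.
3. M. R. Douglas and S. H. Shenker, Nucl. Phys. B **447** (1995), 271.
4. A. Armoni and M. Shifman, hep-th/0304127.
5. J. Greensite, B. Lucini and A. Patella, arXiv:1101.5344.
6. K.-I. Kondo and Y. Taira, hep-th/9911242.
7. K. Osterwalder and E. Seiler, Ann. Phys. **110** (1978), 440.
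8. R. Nissim, arXiv:2510.22788.
9. S. Cao, R. Nissim and S. Sheffield, arXiv:2505.16585.
10. S. Cao, R. Nissim and S. Sheffield, arXiv:2509.04688.
11. H. Shen, R. Zhu and X. Zhu, Commun. Math. Phys. **400** (2023), 805.
12. B. Durhuus and J. Fröhlich, Commun. Math. Phys. **75** (1980), 103.
13. T. Lemoine, arXiv:2606.28945.
14. J.-M. Drouffe and J.-B. Zuber, Phys. Rep. **102** (1983), 1.
15. E. Seiler, Phys. Rev. D **18** (1978), 482; C. Bachas, Phys. Rev. D **33** (1986), 2723.
16. A. Horn, Proc. Natl. Acad. Sci. USA **36** (1950), 374.
17. G. Parisi, Phys. Lett. B **131** (1983), 393.
18. G. Aarts et al., arXiv:1212.5231; G. Aarts, P. Giudice and E. Seiler, arXiv:1306.3075; Z. Cai, X. Dong and Y. Kuang, arXiv:2007.10198.
19. O. Penrose and J. L. Lebowitz, Commun. Math. Phys. **39** (1974), 165.
20. I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed. (Oxford, 1995), Chapter I.
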